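\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\eu}{\eps_{\mathrm{unif}}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title[Exact stabilization threshold]
{Exact asymptotics of the stabilization threshold for a planar Neumann heat equation with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t-\eps\Delta u=e^u-1-au$ $(a>1)$ with Neumann conditions on a smooth bounded domain $\Om\subset\R^2$. Let $\xi_a$ be the positive zero of the reaction, and let $\eu(R,\delta)$ be the diffusivity beyond which all solutions with $\|u_0\|_{H^1}\le R$ and initial mean at most $\xi_a-\delta$ decay. Seo determined this threshold up to a factor $R^5$. We prove that $e^{-R^2/(8\pi)}\eu(R,\delta)$ has a finite positive limit as $R\to\infty$. The limit is given by a formula involving a boundary Robin function and one universal constant, which lies in $(0,1]$. We also show that $\eu(R,\delta)\asymp e^{R^2/(8\pi)}+\delta^{-1}e^{R^2/(16\pi)}$ uniformly in $\delta$, and that the decay--threshold--blow-up trichotomy holds on all of $H^1(\Om)$ above a diffusivity independent of the data.
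\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main results}

For $a>1$, $\eps>0$, and a smooth bounded domain $\Om\subset\R^2$, we study
\begin{equation*}
\left\{
\begin{aligned}
 u_t-\eps\Delta u&=f(u):=e^u-1-au &&\text{in }\Om\times(0,\Tmax),\\
 \partial_\nu u&=0 &&\text{on }\partial\Om\times(0,\Tmax),\\
 u(0)&=u_0\in H^1(\Om),
\end{aligned}
\right.
\tag{$P_\eps$}\label{eq:P}
\end{equation*}
where $\Tmax$ is the maximal existence time. The zeros of $f$ are $0$ and a number $\xi_a>0$, which separates decay from blow-up for $y'=f(y)$.

Write $\ave u$ for the mean of $u$ over $\Om$, and $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. For $\delta\in(0,\xi_a]$ put
\[
 \mathcal A(R,\delta)=\{u_0:\|u_0\|_{H^1}\le R,\ \ave{u_0}\le\xi_a-\delta\}.
\]
Following Seo \cite{Seo}, let $\eu(R,\delta)$ be the infimum of those $\eps_0>0$ such that, for every $\eps>\eps_0$, all solutions starting in $\mathcal A(R,\delta)$ are global and tend to $0$ in $H^1\cap L^\infty$. Seo proved that
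\begin{equation}\label{eq:Seo}
 c_\delta R^{-2}e^{R^2/(8\pi)}\le\eu(R,\delta)\le C_\delta(1+R)^3e^{R^2/(8\pi)}
\end{equation}
for large $R$. The same paper shows that the three behaviors of the scalar equation are the only ones on the $H^1$ ball of radius $R$ when $\eps>C(1+R)^2e^{R^2/(8\pi)}$.

Does the diffusivity needed for this trichotomy really depend on $R$? And what is the true size of $\eu$? The first question has the following answer.

\begin{theorem}\label{thm:tri}
For each $\eps>0$ the following are equivalent.
\begin{enumerate}
\item Every classical stationary solution of \eqref{eq:P} is constant.
\item For every $u_0\in H^1(\Om)$, the solution blows up in finite time, converges exponentially to $0$ in $H^1\cap L^\infty$, or converges to $\xi_a$ in $H^1\cap L^\infty$.
\end{enumerate}
In particular, \textup{(2)} holds for all $\eps>\bar\eps$, where $\bar\eps$ depends only on $a$ and $\Om$.
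\end{theorem}

Our main result answers the second question. It involves two constants, one geometric and one universal. Let $G$ be the Neumann Green function of $1-\Delta$ in $\Om$. For $y\in\partial\Om$ write
\begin{equation}\label{eq:Robin}
 G(x,y)=-\frac1\pi\log|x-y|+\sH(x,y),
 \qquad \sH_\Om=\max_{y\in\partial\Om}\sH(y,y).
\end{equation}
On $\R^2$, introduce the Liouville bubble, which solves $-\Delta B=e^B$, the associated probability measure, and the Onofri functional:
\[
 B(y)=\log\frac8{(1+|y|^2)^2},\qquad d\mu=\frac{e^B}{8\pi}\,dy,\qquad
 \J(z)=\int z\,d\mu+\frac1{16\pi}\int_{\R^2}|\nabla z|^2.
\]
Here $z$ ranges over $\Z=\{z\in H^1_{\mathrm{loc}}(\R^2):\nabla z\in L^2\}$. Let $T(z)$ be the maximal existence time (see Section~\ref{ssec:limit}) for
\begin{equation}\label{eq:limit}
 v_\tau=\Delta v+e^v\quad\text{in }\R^2,\qquad v(0)=B+z,
\end{equation}
and set
\begin{equation}\label{eq:theta}
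 \vartheta=-\inf\{\J(z):z\in\Z\text{ even in }y_2,\ T(z)<\infty\}.
\end{equation}
This number does not depend on $\Om$, $a$, or $\delta$.

\begin{theorem}\label{thm:main}
We have $0<\vartheta\le1$. For every $\delta\in(0,\xi_a]$,
\begin{equation}\label{eq:main}
 \lim_{R\to\infty}e^{-R^2/(8\pi)}\eu(R,\delta)
 =\Lambda_\delta:=\frac18\exp\Bigl(1+\vartheta+2\pi\sH_\Om-\frac{\kappa_\delta}{8\pi}\Bigr),
\end{equation}
where $\kappa_\delta=|\Om|^{-1}\bigl(4\pi-(\xi_a-\delta)|\Om|\bigr)_+^2$.
\end{theorem}

Thus neither power of $R$ in \eqref{eq:Seo} is present in the true threshold. If $(\xi_a-\delta)|\Om|\ge4\pi$, the limit does not depend on $a$ or $\delta$. Data modeled on the stationary bubble correspond to $z=0$, so the inequality $\vartheta>0$ says that they are not the worst data. We do not determine the numerical value of $\vartheta$.

The constant $\Lambda_\delta$ stays bounded as $\delta\downarrow0$, whereas $\eu(R,\delta)\to\infty$ for fixed large $R$ by \cite[Corollary~3.7]{Seo}. A second exponential scale accounts for this.

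\begin{theorem}\label{thm:gap}
There are $c,C,R_0>0$, depending only on $a$ and $\Om$, such that for all $R\ge R_0$ and all $\delta\in(0,\xi_a]$,
\[
 c\le\frac{\eu(R,\delta)}{e^{R^2/(8\pi)}+\delta^{-1}e^{R^2/(16\pi)}}\le C .
\]
\end{theorem}

The method also proves the Dirichlet scale $e^{R^2/(16\pi)}$ proposed in \cite[Section~6]{Seo}, again without polynomial factors; see Proposition~\ref{prop:Dir}.

\subsection{Relation to previous work}

The reduction of reaction--diffusion equations to ODEs by large diffusion goes back to Conway, Hoff, and Smoller \cite{CHS}. The closest work to ours is \cite{Seo}. From it we take the problem, the local theory, the use of the diffusive time scale, and the observation that the worst data concentrate at the boundary. The polynomial factors in \eqref{eq:Seo} come from an $L^q$ bootstrap with $q\downarrow1$ and from testing truncated logarithms against a cutoff. We replace both steps.

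Nonconstant steady states for small $\eps$ were found by Calanchi, Ciraolo, and Messina \cite{CCM}, and were excluded for large $\eps$ in \cite{SeoEll}. Theorem~\ref{thm:tri} transfers the latter result to the flow. Its proof uses classical energy arguments for superlinear problems, in the spirit of Ball \cite{Ball} and Fila \cite{Fila}.

Global existence criteria based on a time integral of the supremum of the linear flow are due to Weissler \cite{Weissler} and Meier \cite{Meier}; see also \cite{RS}. The concave truncation in Lemma~\ref{lem:super} is that of Brezis, Cazenave, Martel, and Ramiandrisoa \cite{BCMR}. Robin functions are known to govern concentration in Moser--Trudinger problems \cite{Flucher,DJLW}, where the limit profile is the stationary bubble. Here the limit problem is parabolic. Our bounds on $\vartheta$ use Onofri's inequality \cite{Onofri}, the potential well method \cite{PS}, and Kaplan's method \cite{Kaplan}.

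\subsection{Strategy of the proof and organization of the paper}

\emph{Order of magnitude.} The value of the heat flow of $u_0$ at $(x,s)$ is the $H^1$ inner product of $u_0$ with a smoothed Green function $g_{x,s}$. Testing $u_0$ against the sum of two such functions shows that the flow can be nearly extremal at only one place and one scale. Consequently, integration in time costs no power of $R$.

\emph{Trichotomy.} The energy of a global solution is bounded below. Hence the solution is nearly stationary at some moment of every late unit time interval.

\emph{Exact constant.} At the critical diffusivity, a datum that does not decay lies within bounded $H^1$ distance of some $4\pi g_{x,s}$ with $x\in\partial\Om$. Rescaling leads to \eqref{eq:limit}, and the norm constraint becomes a bound on $\J$. Bounded supersolutions can be passed between the two problems in both directions.

Section~\ref{sec:prelim} contains the linear estimates and the comparison tools. The three steps above are carried out in Sections~\ref{sec:stab}, \ref{sec:tri}, and~\ref{sec:sharp}. Section~\ref{sec:end} treats two questions from \cite{Seo}.

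\section{Analytical framework}\label{sec:prelim}

Unless stated otherwise, $c,C>0$ depend only on $a$ and $\Om$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H^1(\Om)$, $u^\perp=u-\ave u$, and $d(x)=\operatorname{dist}(x,\partial\Om)$. The Neumann heat semigroup is $P_s$, with kernel $p_s$ and spectral gap $\lambda_2$. The heat semigroup of $\R^2$ is $e^{s\Delta}$, with kernel $\Gamma_s$.

\subsection{Known facts}

We use the following from \cite[Sections~2 and~3]{Seo}.
\begin{itemize}
\item[(F1)] The map $u\mapsto e^u$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. Problem \eqref{eq:P} has a unique maximal mild solution in $C([0,\Tmax);H^1)$, depending continuously on $u_0$. For $t>0$ it is continuous in $H^2$ and $C^1$ in $L^2$. If $\Tmax<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\uparrow\Tmax$.
\item[(F2)] With $F(r)=\int_0^rf$, the energy $E(u)=\frac\eps2\|\nabla u\|_2^2-\int_\Om F(u)$ satisfies $\frac d{dt}E(u)=-\|u_t\|_2^2$.
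\item[(F3)] If $\ave{u(t)}>\xi_a$ at some time, then $\Tmax<\infty$.
\item[(F4)] If $\max u(t)<\xi_a$ at some $t>0$, then $u$ is global and tends to $0$ exponentially in $H^1\cap L^\infty$.
\end{itemize}
The Moser--Trudinger inequality of Chang and Yang \cite{CY} gives
\begin{equation}\label{eq:MT}
 \int_\Om e^h\le C\exp\Bigl(\ave h+\frac{\|\nabla h\|_2^2}{8\pi}\Bigr)
 \le Ce^{\|h\|^2/(8\pi)}\qquad(h\in H^1(\Om)).
\end{equation}
We also use $p_s\le C$ for $s\ge1$ and the Gaussian bound \cite[Chapter~6]{Ouhabaz}
\begin{equation}\label{eq:Gauss}
 0\le p_s(x,y)\le Cs^{-1}e^{-c|x-y|^2/s}\qquad(0<s\le1).
\end{equation}

\subsection{Heat kernel and smoothed Green functions}

Fix a small $d_0>0$. If $d(y)\le d_0$, let $\hat y$ be the nearest boundary point and $y^*=2\hat y-y$, so that $\operatorname{dist}(y^*,\Om)=d(y)$. If $d(y)>d_0$, let $y^*$ be one fixed point outside $\overline\Om$. In both cases
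\begin{equation}\label{eq:star}
 |x-y^*|\asymp|x-y|+d(y)\qquad(x,y\in\overline\Om).
\end{equation}
The following reflection formula is classical (cf.\ \cite{MS}). We prove it in the uniform form needed here.

\begin{lemma}\label{lem:kernel}
Uniformly for $x,y\in\overline\Om$ and $0<s\le1$,
\[
 p_s(x,y)=\Gamma_s(x-y)+\Gamma_s(x-y^*)+O(s^{-1/2}).
\]
\end{lemma}

\begin{proof}
By continuity we may take $y\in\Om$. The function $k_s(x)=\Gamma_s(x-y)+\Gamma_s(x-y^*)$ solves the heat equation in $\Om$ with the Dirac mass at $y$ as initial value. Therefore
\begin{equation}\label{eq:layer}
 k_s(x)-p_s(x,y)=\int_0^s\int_{\partial\Om}p_{s-t}(x,\cdot)\,\partial_\nu k_t\,d\sigma\,dt .
\end{equation}
Let $d=d(y)\le d_0$, $x\in\partial\Om$, and $r=|x-\hat y|$. Both $(x-\hat y)\cdot\nu(x)$ and $(x-\hat y)\cdot\nu(\hat y)$ are $O(r^2)$. Hence $|x-y|^2$ and $|x-y^*|^2$ equal $r^2+d^2+O(dr^2)$, and are at least $(r^2+d^2)/2$. It follows that
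\begin{align*}
 |\partial_\nu k_t(x)|
 &\le Ct^{-1}\bigl(r^2k_t(x)+d\,|\Gamma_t(x-y)-\Gamma_t(x-y^*)|\bigr)\\
 &\le Ct^{-2}r^2(1+d^2/t)e^{-(r^2+d^2)/(8t)}\le Ct^{-1}e^{-r^2/(16t)}.
\end{align*}
Thus $\partial_\nu k_t$ is $O(t^{-1})$ in $L^\infty(\partial\Om)$ and $O(t^{-1/2})$ in $L^1(\partial\Om)$. These bounds are trivial if $d(y)>d_0$, and $p_t(x,\cdot)$ obeys them for all $x\in\overline\Om$ by \eqref{eq:Gauss}. Splitting \eqref{eq:layer} at $t=s/2$ gives the claim.
\end{proof}

Define
\[
 \K_s(x,y)=\int_0^\infty e^{-t}p_{s+t}(x,y)\,dt,\qquad g_{x,s}=\K_s(\cdot,x).
\]
Then $(1-\Delta)g_{x,s}=p_s(\cdot,x)$ with Neumann conditions, so
\begin{equation}\label{eq:Gram}
 (h,g_{x,s})=P_sh(x),\qquad (g_{x,s},g_{x',s'})=\K_{s+s'}(x,x'),\qquad\int_\Om g_{x,s}=1.
\end{equation}
Put $\ell_s=-4\,\Gamma_s*\log|\cdot|$. This function is radial, $\partial_s\ell_s=-8\pi\Gamma_s$, and $\ell_{\lambda s}(\sqrt\lambda\,y)=\ell_s(y)-2\log\lambda$.

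\begin{lemma}\label{lem:Green}
The function $\sH$ in \eqref{eq:Robin} is continuous on $\overline\Om\times\partial\Om$. Uniformly for $0<s\le2$ and $x,y\in\overline\Om$,
\begin{align}
 4\pi\K_s(x,y)&=-\log(s+|x-y|^2)-\log\bigl(s+|x-y|^2+d(y)^2\bigr)+O(1),\label{eq:K1}\\
 4\pi\K_s(x,y)&=\ell_s(x-y)+4\pi\sH(x,y)+O(\sqrt s)\qquad\text{if }y\in\partial\Om.\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $s\le1$. We have $\K_s=e^s\int_s^\infty e^{-t}p_t\,dt$, and dropping the factor $e^s$ costs $O(\sqrt s)$. For bounded $x$,
\[
 4\pi\int_s^1\Gamma_t(x)\,dt=-\log(s+|x|^2)+O(1).
\]
So \eqref{eq:K1} follows from Lemma~\ref{lem:kernel} and \eqref{eq:star}.

If $y\in\partial\Om$, then $e^{-t}p_t(x,y)-2\Gamma_t(x-y)\mathbf 1_{t<1}=O(t^{-1/2}e^{-t/2})$. The integral of this function over $t>0$ is continuous in $(x,y)$, and the part $t<s$ is $O(\sqrt s)$. Since $8\pi\int_s^1\Gamma_t\,dt=\ell_s-\ell_1$, we obtain \eqref{eq:K2} with some continuous $\sH$. Letting $s\downarrow0$ identifies it with the function in \eqref{eq:Robin}.
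\end{proof}

\subsection{Supersolutions}

Let $D$ be $\R^2$, or a smooth bounded domain with Neumann conditions, and let $P^D_s$ be its heat semigroup. Write $\T\varrho(s)=\int_0^sP^D_{s-r}\varrho(r)\,dr$. If $\varrho\in L^1(0,T;L^\infty)$, then $\T\varrho$ is bounded and continuous.

Let $0<T\le\infty$ and $V\ge0$, with $\int_0^T\|V(s)\|_\infty ds<\infty$. Let $w\ge0$ be measurable and bounded on $D\times(0,T')$ for each $T'<T$. We call $w$ a \emph{supersolution for $V$} if $w\ge\T(Ve^w)$ a.e., and a \emph{subsolution} if the reverse inequality holds.

\begin{lemma}\label{lem:super}
\textup{(i)} Every subsolution lies below every supersolution. In particular, if $\int_0^T\|V\|_\infty\le1/e$, every subsolution is at most $1$.

\textup{(ii)} If $V$ has a supersolution $w$ and $0<\theta<1$, then $\theta V$ has a continuous supersolution $W\le-\log(1-\theta)$. If $D=\R^2$ and $V,w$ are even in $y_2$, so is $W$.
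\end{lemma}

\begin{proof}
(i) Let $N(s)$ be the $L^\infty$ norm of the positive part of subsolution minus supersolution. On $(0,T')$ we have $N(s)\le C'\int_0^s\|V(r)\|_\infty N(r)\,dr$ for some $C'$. So $N=0$ by Gronwall's lemma. Under the smallness condition, $1$ is a supersolution.

(ii) The function $\Phi(h)=-\log(1-\theta+\theta e^{-h})$ is concave, with $\Phi(0)=0$, $0<\Phi'<1$, and $\Phi'(h)e^h=\theta e^{\Phi(h)}$. For $0\le\varrho\in C_c^\infty(D\times(0,T))$, the chain rule and the maximum principle give
\[
 \Phi(\T\varrho)\ge\T\bigl(\Phi'(\T\varrho)\varrho\bigr).
\]
Dominated convergence extends this to bounded $\varrho\ge0$, and then, by truncation, to $\varrho=Ve^w$. For this choice $h=\T\varrho\le w$. Hence $W=\Phi(h)$ satisfies $W\ge\T(\Phi'(h)e^hV)=\T(\theta Ve^W)$.
\end{proof}

\subsection{Reduction on the diffusive time scale}\label{ssec:red}

Let $\|u_0\|\le R$ with $R\ge1$. Put $\tilde u(s)=u(s/\eps)$, $S_{\max}=\eps\Tmax$, and
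\[
 U(s)=P_su_0,\qquad V=\eps^{-1}e^U,\qquad
 w(s)=\frac1\eps\int_0^se^{-a(s-r)/\eps}P_{s-r}e^{\tilde u(r)}\,dr.
\]
We consider $w$ on the interval $0<s<\min\{1,S_{\max}\}$. By (F1) and $L^2$--$L^\infty$ smoothing, it is bounded on every shorter interval $(0,s_1)$. By \eqref{eq:Gram} and \eqref{eq:K1},
\begin{equation}\label{eq:Ucrude}
 |U(x,s)|\le CR\sqrt{\log(2/s)}\qquad(0<s\le1).
\end{equation}
Duhamel's formula reads $\tilde u=e^{-as/\eps}U-\eps^{-1}\int_0^se^{-ar/\eps}P_r1\,dr+w$. Since $s|U|\le CR$, there is a constant $C_1$ such that, with $\omega=C_1R/\eps$,
\begin{equation}\label{eq:red}
 |\tilde u-U-w|\le\omega,\qquad
 e^{-\omega}\T(Ve^w)\le w\le e^{\omega}\T(Ve^w).
\end{equation}
In particular, if $w$ is bounded, then $S_{\max}>1$ by (F1).

\section{Localization of the heat flow and quantitative stabilization}\label{sec:stab}

This section bounds $V$ without any polynomial loss. It then shows that a bound on $w$ leads to decay.

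\subsection{A two-point estimate}

By \eqref{eq:Ucrude}, the function $A(x,s)=se^{U(x,s)}$ tends to $0$ uniformly as $s\downarrow0$. It therefore attains its maximum on $\overline\Om\times(0,1]$.

\begin{proposition}\label{prop:two}
Let $(x',s')$ be a maximum point of $A$. Then, on $\overline\Om\times(0,1]$,
\begin{equation}\label{eq:env}
 A(x,s)\le Ce^{\|u_0\|^2/(8\pi)}\Bigl(\frac{\sqrt{ss'}}{s+s'+|x-x'|^2}\Bigr)^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:int}
 \int_0^1\|e^{U(s)}\|_\infty\,ds\le Ce^{\|u_0\|^2/(8\pi)},\qquad
 \int_0^1\|e^{U(s)}\|_1\,ds\le Ce^{\|u_0\|^2/(16\pi)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:K1}, $2\pi\K_s(x,y)\le-\log(s+|x-y|^2)+C$. Young's inequality and \eqref{eq:Gram} give
\begin{align*}
 U(x,s)+U(x',s')
 &\le\frac{\|u_0\|^2}{4\pi}+\pi\|g_{x,s}+g_{x',s'}\|^2\\
 &\le\frac{\|u_0\|^2}{4\pi}-\frac12\log(ss')-\log(s+s'+|x-x'|^2)+C.
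\end{align*}
Since $A(x,s)^2\le A(x,s)A(x',s')$, this proves \eqref{eq:env}. The first bound in \eqref{eq:int} follows on substituting $s=s'\tau$, because $\int_0^\infty\tau^{-3/4}(1+\tau)^{-1/2}d\tau<\infty$.

For the second bound, Jensen's inequality gives
\[
 \|e^U\|_1\le\|e^{U/2}\|_\infty\|e^{U/2}\|_1\le\|e^{U/2}\|_\infty\|e^{u_0/2}\|_1 .
\]
Apply the first bound and \eqref{eq:MT} to $u_0/2$. Each contributes $Ce^{\|u_0\|^2/(32\pi)}$.
\end{proof}

\subsection{Entry below the scalar threshold}

\begin{lemma}\label{lem:entry}
For each $M>0$ there is $C_M$ with the following property. Let $R\ge1$, $u_0\in\mathcal A(R,\delta)$, and $\eps\ge C_M\delta^{-1}e^{R^2/(16\pi)}$. If $w\le M$, then $u$ is global and tends to $0$ in $H^1\cap L^\infty$.
\end{lemma}

\begin{proof}
We have $S_{\max}>1$, and $\omega\le1$ if $C_M$ is large. Split the upper bound for $w(1)$ in \eqref{eq:red} at time $1/2$. Use $L^1$--$L^\infty$ smoothing and \eqref{eq:int} on the first part, and \eqref{eq:Ucrude} on the second. For large $C_M$ this gives
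\[
 \tilde u(1)-U(1)\le\omega+Ce^M\eps^{-1}\bigl(e^{R^2/(16\pi)}+e^{CR}\bigr)\le\delta/4 .
\]
For $s\ge1$ set
\[
 \overline u=U^\perp+\beta(s),\qquad
 \beta(s)=\xi_a-\frac\delta2-\frac\delta4e^{-\lambda_2(s-1)}\in[0,\xi_a].
\]
Then $\overline u(1)\ge U(1)+\delta/4\ge\tilde u(1)$. We have $f(\beta)\le0$ and $\|U^\perp(s)\|_\infty\le CRe^{-\lambda_2(s-1)}$. After enlarging $C_M$, it follows that
\[
 \eps^{-1}f(\overline u)\le\eps^{-1}e^{CR}e^{-\lambda_2(s-1)}\le\beta'(s)=\overline u_s-\Delta\overline u .
\]
By comparison, $\min\{0,\min\tilde u(1)\}\le\tilde u\le\overline u$ for $s\ge1$. So $u$ is global and eventually lies below $\xi_a-\delta/4$. Now apply (F4).
\end{proof}

\begin{proposition}\label{prop:order}
There is $R_0=R_0(a,\Om)$ such that, for $R\ge R_0$ and $\delta\in(0,\xi_a]$,
\[
 c\,\delta^{-1}e^{R^2/(16\pi)}\le\eu(R,\delta)\le C\bigl(e^{R^2/(8\pi)}+\delta^{-1}e^{R^2/(16\pi)}\bigr).
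\]
\end{proposition}

\begin{proof}
If $\eps\ge Ce^{R^2/(8\pi)}$ with $C$ large, then $e^\omega\int_0^1\|V\|_\infty\le1/e$ by \eqref{eq:int}. Hence $w\le1$ by \eqref{eq:red} and Lemma~\ref{lem:super}(i). Lemma~\ref{lem:entry} gives the upper bound.

For the lower bound, fix $x_0\in\partial\Om$ and take $u_0=\xi_a-\delta+8\pi g_{x_0,\sigma}^\perp$. By \eqref{eq:K1}, $\|u_0\|^2\le32\pi\log(1/\sigma)+C_2$. Choose $\sigma=e^{-(R^2-C_2)/(32\pi)}$, so that $u_0\in\mathcal A(R,\delta)$. Again by \eqref{eq:K1}, $U(x,s)\ge-4\log\sigma-C$ when $s\le\sigma$ and $|x-x_0|^2\le\sigma$. Thus, for some $c_1=c_1(a,\Om)>0$,
\[
 \int_0^1\ave{e^U}\,ds\ge c\sigma^{-2}=4c_1e^{R^2/(16\pi)}.
\]
Let $\eps=c_1\delta^{-1}e^{R^2/(16\pi)}$. For large $R$, uniformly in $\delta$, we have $e^{-\omega}\ge1/2$ and $(1+a\xi_a)/\eps<\delta$. Suppose that $u$ is global. Then $\ave{\tilde u}\le\xi_a$ at all times by (F3), whereas \eqref{eq:red} gives
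\[
 \ave{\tilde u(1)}\ge\xi_a-\delta+\frac1{2\eps}\int_0^1\ave{e^U}\,ds-\frac{1+a\xi_a}\eps>\xi_a .
\]
So $u$ blows up, and $\eu(R,\delta)\ge\eps$.
\end{proof}

\section{The global trichotomy}\label{sec:tri}

In this section $\eps>0$ is arbitrary, and constants may depend on $\eps$ and on the solution.

\begin{lemma}\label{lem:PS}
Let $u$ be a global solution. Then $\int_1^\infty\|u_t\|_2^2\,dt<\infty$. If $t_n\ge1$ and $\|u_t(t_n)\|_2\to0$, then a subsequence of $u(t_n)$ converges in $H^1\cap L^\infty$ to a classical stationary solution.
\end{lemma}

\begin{proof}
Negative constants are subsolutions, so $u\ge-K$ for $t\ge1$ and some $K>0$. For $r\ge-K$ and $j\in\{2,3\}$ we have $rf(r)-jF(r)\ge|r|^3-C$. Testing the equation with $u$ gives
\begin{equation}\label{eq:virial}
 \int_\Om uu_t\ge-jE(u)+\Bigl(\frac j2-1\Bigr)\eps\|\nabla u\|_2^2+\|u\|_3^3-C\qquad(t\ge1).
\end{equation}
If $E(u(t))\to-\infty$, the case $j=2$ yields $\frac d{dt}\|u\|_2^2\ge1+c\|u\|_2^3$ for large $t$. This is impossible for a global solution. Hence $E$ is bounded below, and (F2) gives the first claim.

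Since $E(u(t_n))\le E(u(1))$, the case $j=3$ bounds $u(t_n)$ in $H^1$. By (F1), $\eps\Delta u(t_n)=u_t(t_n)-f(u(t_n))$ is then bounded in $L^2$. So $u(t_n)$ is bounded in $H^2$, which embeds compactly in $H^1\cap C(\overline\Om)$. Any limit is a weak stationary solution, and is classical by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
A nonconstant stationary solution violates (2). Conversely, assume (1) and let $u$ be global. By Lemma~\ref{lem:PS} there are $t_n\in[n,n+1]$ with $\|u_t(t_n)\|_2\to0$. The sequence $u(t_n)$ is precompact in $H^1\cap L^\infty$, with limit points in $\{0,\xi_a\}$.

If $0$ is a limit point, (F4) applies. Otherwise $u(t_n)\to\xi_a$. Since $t_{n+1}-t_n\le2$, continuous dependence at the equilibrium $\xi_a$ gives $u(t)\to\xi_a$ in $H^1$. Comparison with solutions of $y'=f(y)$ on $[t_n,t_{n+1}]$ gives uniform convergence.

Finally, \cite[Theorem~1.1]{SeoEll} states that (1) holds for all $\eps>\bar\eps(a,\Om)$.
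\end{proof}

\section{Exact constant for uniform stabilization}\label{sec:sharp}

We first study \eqref{eq:limit} and identify it as the limit of \eqref{eq:P} near a boundary point. We then prove the two inequalities in \eqref{eq:main}. Throughout, ``even'' means even in $y_2$, and $\R^2_+=\{y_2>0\}$.

\subsection{The limit problem}\label{ssec:limit}

Stereographic projection identifies $\Z$, normed by $(\int z^2d\mu+\int|\nabla z|^2)^{1/2}$, with $H^1(S^2)$. In particular, $\Z$ embeds compactly in $L^2(\mu)$. Onofri's inequality \cite{Onofri} states that
\begin{equation}\label{eq:Onofri}
 \int e^z\,d\mu\le e^{\J(z)}\qquad(z\in\Z).
\end{equation}
Applied to multiples of $z$, together with H\"older's inequality, it gives $e^{B+z}\in L^p(\R^2)$ for $1/2<p<\infty$. Set
\[
 V_z(\tau)=\exp\bigl(e^{\tau\Delta}(B+z)\bigr).
\]
By Jensen's inequality, $V_z^p\le e^{\tau\Delta}e^{p(B+z)}$. Taking $p=2$ and $p=2/3$, we find
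\[
 \|V_z(\tau)\|_2\le C_z,\qquad\|V_z(\tau)\|_\infty\le C_z\min\{\tau^{-1/2},\tau^{-3/2}\}.
\]
By the contraction principle, $w_z=\T(V_ze^{w_z})$ has a unique maximal solution in $C([0,T(z));L^\infty(\R^2))$, which is unbounded if $T(z)<\infty$. The solution of \eqref{eq:limit} is $v=e^{\tau\Delta}(B+z)+w_z$. By Lemma~\ref{lem:super}(i),
\begin{equation}\label{eq:iff}
 T(z)=\infty\iff V_z\text{ has a supersolution on }\R^2\times(0,\infty).
\end{equation}
If $z$ is even, so is $w_z$. For constants $\gamma$ we have $V_{z+\gamma}=e^\gamma V_z$ and $\J(z+\gamma)=\J(z)+\gamma$.

\begin{lemma}\label{lem:theta}
$0<\vartheta\le1$.
\end{lemma}

\begin{proof}
The function $\zeta=v-B$ solves
\[
 \zeta_\tau-\Delta\zeta=e^B(e^\zeta-1),\qquad\zeta(0)=z.
\]
On $[0,T']$ with $T'<T(z)$, the right side is bounded in $L^2(\R^2)$. By $L^2$ maximal regularity, $\zeta_\tau,\Delta\zeta\in L^2(0,T';L^2)$ and $\zeta-z\in C([0,T'];H^1(\R^2))$. We may therefore test with $\zeta_\tau$, which gives
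\[
 \frac d{d\tau}\Bigl(\J(\zeta)-\int e^\zeta d\mu\Bigr)=-\frac1{8\pi}\int\zeta_\tau^2\le0 .
\]

Suppose that $\J(z)\le-1$. By \eqref{eq:Onofri},
\[
 \J(\zeta)-e^{\J(\zeta)}\le\J(z)-\int e^zd\mu<-1 .
\]
So the continuous function $\J(\zeta(\tau))$ never vanishes, and it stays negative. Also $\zeta\ge e^{\tau\Delta}z-8\tau$, which bounds $\int\zeta\,d\mu$ from below on bounded time intervals. On such intervals $\zeta$ is therefore bounded in $\Z$. By \eqref{eq:Onofri} for $2\zeta$, $e^v$ is then bounded in $L^2(\R^2)$, so $w_z=\T(e^v)$ is bounded. Thus $T(z)=\infty$, which proves $\vartheta\le1$.

In two dimensions, $-\Delta-e^B$ has a negative lowest eigenvalue $-k$ \cite{Simon}. Its eigenfunction $\psi$ is positive, radial, and exponentially decaying, so it is not a multiple of $e^B$. Hence there is a radial $z\in C_c^\infty(\R^2)$ with $\int z\psi>0>\int z\,d\mu$. After multiplying $z$ by a small positive number, $\J(z)<0$. The function $Y=\int\zeta\psi$ satisfies $Y(0)>0$ and
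\[
 Y'=kY+\int e^B(e^\zeta-1-\zeta)\psi\ge kY+\frac12\int e^B\zeta_+^2\psi\ge kY+cY_+^2 .
\]
The last step uses the Cauchy--Schwarz inequality and $\int e^{-B}\psi<\infty$. Thus $T(z)<\infty$, and $\vartheta\ge-\J(z)>0$.
\end{proof}

\begin{lemma}\label{lem:J}
If $\phi\in\Z$, then $z=\ell_1-B+\phi$ belongs to $\Z$, and
\[
 \J(z)=\log V_z(0,1)-\frac12\ell_2(0)+\frac1{16\pi}\int_{\R^2}|\nabla\phi|^2+1-\log8 .
\]
\end{lemma}

\begin{proof}
The function $q=\ell_1-B$ is smooth and bounded, $\nabla q=O(|y|^{-3})$, and $-\Delta q=8\pi\Gamma_1-e^B$. Integration by parts gives
\[
 \J(q+\phi)=\J(q)+\int\phi\,\Gamma_1+\frac1{16\pi}\int|\nabla\phi|^2,\qquad
 \J(q)=\frac12\int q\,\Gamma_1+\frac12\int q\,d\mu .
\]
Put $B_0=B-\log8=-4\,\mu*\log|\cdot|$. By Fubini's theorem, $\int\ell_1\,d\mu=\int B_0\Gamma_1$. Moreover $\int B_0\,d\mu=-2$ and $\int\ell_1\Gamma_1=\ell_2(0)$. So $\J(q)=\frac12\ell_2(0)+1-\log8$. It remains to note that $\log V_z(0,1)=\ell_2(0)+\int\phi\,\Gamma_1$.
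\end{proof}

\subsection{Rescaling at the boundary}

Let $x_n\in\partial\Om$, $x_n\to x_0$, and $s_n\to0$. Let $X_n$ be the orientation-preserving similarity of ratio $\sqrt{s_n}$ that sends $0$ to $x_n$ and the $y_2$ direction to the inner normal. Put $\Om_n=X_n^{-1}(\Om)$, with Neumann heat kernel $p^n$ and Duhamel operator $\T_n$.

The kernel $p^n_\tau$ satisfies \eqref{eq:Gauss} for $\tau\le1/s_n$, with the same constants. Suppose that $y_n\in\overline{\Om_n}$, $y_n\to y$, and $\tau_n\to\tau\in(0,\infty)$. Then Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:kconv}
 p^n_{\tau_n}(y_n,y')\mathbf 1_{\Om_n}(y')\to
 \bigl(\Gamma_\tau(y-y')+\Gamma_\tau(y-\bar y')\bigr)\mathbf 1_{\R^2_+}(y')
 \quad\text{for a.e. }y',
\end{equation}
where $\bar y'=(y_1',-y_2')$. The convergence is dominated by a fixed Gaussian. The limit kernel acts as $e^{\tau\Delta}$ on even functions.

For initial data $u_n$ and diffusivities $\eps_n$, let $U_n$, $w^{(n)}$, $\omega_n$ be the quantities $U$, $w$, $\omega$ of Section~\ref{ssec:red}. Set
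\[
 V_n(y,\tau)=\frac{s_n}{\eps_n}e^{U_n(X_ny,\,s_n\tau)},\qquad w_n(y,\tau)=w^{(n)}(X_ny,s_n\tau).
\]
By \eqref{eq:red}, $w_n$ is a subsolution for $e^{\omega_n}V_n$ and a supersolution for $e^{-\omega_n}V_n$ on $\Om_n$.

\begin{lemma}\label{lem:profile}
Let $u_n=4\pi g_{x_n,s_n}+\phi_n$. Suppose that $\phi_n\circ X_n-\hat\phi_n$ is constant on $\Om_n$, where $\hat\phi_n\in\Z$ converges in $L^2(\mu)$ to some $\hat\phi\in\Z$. Let $\phi$ be the even extension of $\hat\phi|_{\R^2_+}$. Suppose also that
\[
 b_n:=\frac{\|u_n\|^2-\|\phi_n\|^2}{8\pi}-\log\eps_n\to b\in\R .
\]
Then $V_n\to V_z$ pointwise on $\R^2_+\times(0,\infty)$, where $z$ differs from $\ell_1-B+\phi$ by a constant and
\begin{equation}\label{eq:Jz}
 \J(z)=b+\frac1{8\pi}\int_{\R^2_+}|\nabla\phi|^2+2\pi\sH(x_0,x_0)+1-\log8 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau>0$ and $y\in\R^2_+\cup\{0\}$. Up to a constant depending only on $n$, $\log V_n(y,\tau)$ equals
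\[
 4\pi\K_{s_n(1+\tau)}(X_ny,x_n)+\int_{\Om_n}p^n_\tau(y,y')\hat\phi_n(y')\,dy' .
\]
By \eqref{eq:K2}, the first term is $\ell_{1+\tau}(y)-2\log s_n+4\pi\sH(x_0,x_0)+o(1)$. The second tends to $e^{\tau\Delta}\phi(y)$, because \eqref{eq:kconv} also holds in $L^2(e^{-B}dy')$. Hence $V_n(y,\tau)/V_n(0,1)\to V_z(y,\tau)/V_z(0,1)$, whatever the additive constant in $z$.

Expanding $\|\phi_n\|^2=\|u_n-4\pi g_{x_n,s_n}\|^2$ and using \eqref{eq:Gram} and \eqref{eq:K2}, we get
\[
 \log V_n(0,1)=b_n+\log s_n+2\pi\K_{2s_n}(x_n,x_n)\to b+\frac12\ell_2(0)+2\pi\sH(x_0,x_0).
\]
Choose the constant in $z$ so that $\log V_z(0,1)$ equals this limit. Lemma~\ref{lem:J} then gives \eqref{eq:Jz}.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Fix $\delta\in(0,\xi_a]$ and $\eta>0$. There is $M$ such that $w\le M$ whenever $R\ge M$, $u_0\in\mathcal A(R,\delta)$, and $\eps\ge e^{4\eta}\Lambda_\delta e^{R^2/(8\pi)}$.
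\end{proposition}

\begin{proof}
Otherwise there are $R_n\to\infty$, $u_n\in\mathcal A(R_n,\delta)$, and $\eps_n\ge e^{4\eta}\Lambda_\delta e^{R_n^2/(8\pi)}$ with $\sup w^{(n)}\to\infty$. Note that $\omega_n\to0$. We pass to subsequences freely, and constants may depend on the sequence.

\emph{Step 1: concentration at the boundary.} Let $\alpha_n$ be the maximum of $\eps_n^{-1}se^{U_n(x,s)}$ on $\overline\Om\times(0,1]$, attained at $(x_n',s_n)$. By \eqref{eq:env},
\[
 \frac1{\eps_n}\int_0^1\|e^{U_n}\|_\infty\,ds\le\int_0^\infty\min\Bigl\{\alpha_n,\frac{C\tau^{1/4}}{(1+\tau)^{1/2}}\Bigr\}\frac{d\tau}\tau .
\]
If $\alpha_n\to0$, the right side tends to $0$, and Lemma~\ref{lem:super}(i) gives $w^{(n)}\le1$ for large $n$. So we may assume $\alpha_n\ge c>0$.

By \eqref{eq:Gram} and \eqref{eq:K1},
\[
 \log\alpha_n=\Bigl(\frac{\|u_n\|^2}{8\pi}-\log\eps_n\Bigr)
 -\frac12\log\Bigl(1+\frac{d(x_n')^2}{s_n}\Bigr)
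 -\frac{\|u_n-4\pi g_{x_n',s_n}\|^2}{8\pi}+O(1).
\]
Each of the three terms on the right, taken with its sign, is bounded above. Their sum is bounded below, so all three are bounded. The first gives $\|u_n\|\to\infty$. The third then gives $\|g_{x_n',s_n}\|\to\infty$, that is, $s_n\to0$. The second gives $d(x_n')\le C\sqrt{s_n}$.

Let $x_n$ be the boundary point nearest to $x_n'$, and assume $x_n\to x_0$. By \eqref{eq:K1}, $4\pi\K_{2s_n}(x,y)=-2\log s_n+O(1)$ for $x,y\in\{x_n,x_n'\}$. Thus $\|g_{x_n,s_n}-g_{x_n',s_n}\|\le C$. It follows that $\phi_n=u_n-4\pi g_{x_n,s_n}$ is bounded in $H^1(\Om)$, and we may assume $b_n\to b\in\R$. In the rescaled variables, \eqref{eq:env} gives
\begin{equation}\label{eq:envn}
 V_n(y,\tau)\le C\tau^{-3/4}(1+\tau+|y|^2)^{-1/2}\qquad(y\in\Om_n,\ 0<\tau\le1/s_n).
\end{equation}

\emph{Step 2: the limit solution is global.} Extend $\phi_n$ to a bounded sequence in $H^1(\R^2)$, and let $\hat\phi_n$ be $\phi_n\circ X_n$ minus its $\mu$-mean. The Dirichlet integral is scale invariant, so $\hat\phi_n$ is bounded in $\Z$. We may assume that it converges weakly in $\Z$ and strongly in $L^2(\mu)$. Let $\phi$ and $z$ be given by Lemma~\ref{lem:profile}.

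Lower semicontinuity on compact subsets of $\R^2_+$ gives
\[
 \int_{\R^2_+}|\nabla\phi|^2\le\liminf_{n\to\infty}\int_\Om|\nabla\phi_n|^2 .
\]
Moreover, $\int_\Om\phi_n\le(\xi_a-\delta)|\Om|-4\pi$, so $\int_\Om\phi_n^2\ge\kappa_\delta$. Therefore
\[
 b\le-4\eta-\log\Lambda_\delta-\frac1{8\pi}\Bigl(\kappa_\delta+\int_{\R^2_+}|\nabla\phi|^2\Bigr).
\]
By \eqref{eq:Jz} and the definition of $\Lambda_\delta$, we get $\J(z)\le-\vartheta-4\eta$. Since $z$ is even, \eqref{eq:theta} implies $T(z+3\eta)=\infty$. Lemma~\ref{lem:super}(ii) with $\theta=e^{-\eta}$ now provides a bounded, continuous, even function $W\ge0$ with
\begin{equation}\label{eq:W}
 W\ge e^{2\eta}\T(V_ze^W)\qquad\text{on }\R^2\times(0,\infty).
\end{equation}

\emph{Step 3: return to $\Om_n$.} We claim that
\begin{equation}\label{eq:unif}
 \sup_{\overline{\Om_n}\times(0,1/s_n]}\bigl(\T_n(V_ne^W)-\T(V_ze^W)\bigr)_+\to0 .
\end{equation}
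Take any sequence $(y_n,\tau_n)$ in these sets, and write $\T_n(V_ne^W)(y_n,\tau_n)=\int_0^\infty I_n(r)\,dr$, where
\[
 I_n(r)=\mathbf 1_{r<\tau_n}\int_{\Om_n}p^n_{\tau_n-r}(y_n,y')(V_ne^W)(y',r)\,dy'\le Cr^{-3/4}(1+r)^{-1/2}.
\]
The bound is integrable, so dominated convergence applies. Along a subsequence, one of three cases occurs.

If $(y_n,\tau_n)\to(y,\tau)$ with $0<\tau<\infty$, then \eqref{eq:kconv}, \eqref{eq:envn}, and Lemma~\ref{lem:profile} give $\int I_n\to\T(V_ze^W)(y,\tau)$. By continuity, $\T(V_ze^W)(y_n,\tau_n)$ has the same limit.

If $\tau_n\to0$, then $I_n(r)\to0$ for every $r>0$.

If $\tau_n+|y_n|\to\infty$, fix $r,L>0$. The function $\mathbf 1_{r<\tau_n}p^n_{\tau_n-r}(y_n,y')$ tends to $0$ uniformly for $|y'|\le L$, by the Gaussian bound. For $|y'|>L$ we have $V_n(y',r)\le Cr^{-3/4}/L$. Since $L$ is arbitrary, again $I_n(r)\to0$.

This proves \eqref{eq:unif}. Together with \eqref{eq:W}, it gives, for large $n$,
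\[
 \T_n(e^{\omega_n}V_ne^{W+\eta})\le e^{2\eta}\T_n(V_ne^W)\le W+\eta .
\]
By Lemma~\ref{lem:super}(i), $w_n\le W+\eta$. This contradicts $\sup w^{(n)}\to\infty$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Fix $\delta\in(0,\xi_a]$ and $\eta>0$. For all large $R$, some solution with datum in $\mathcal A(R,\delta)$ and diffusivity $\eps=e^{-3\eta}\Lambda_\delta e^{R^2/(8\pi)}$ blows up in finite time.
\end{proposition}

\begin{proof}
Choose an even $z\in\Z$ with $T(z)<\infty$ and $\J(z)\le-\vartheta+\eta$. Put $\phi=z+B-\ell_1\in\Z$. Choose $x_0\in\partial\Om$ with $\sH(x_0,x_0)=\sH_\Om$, and let $X^s$ be the similarity of ratio $\sqrt s$ at $x_0$ described above. Define on $\Om$
\[
 \phi^s=\bigl(\phi\circ(X^s)^{-1}\bigr)^\perp-\Bigl(\frac{\kappa_\delta}{|\Om|}\Bigr)^{1/2},\qquad
 u^s=4\pi g_{x_0,s}+\phi^s .
\]
Then $\ave{u^s}=\min\{4\pi/|\Om|,\xi_a-\delta\}$.

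As $s\downarrow0$, we have $\|\nabla\phi^s\|_2^2\to\int_{\R^2_+}|\nabla\phi|^2$. The gradients concentrate at $x_0$, so they tend weakly to $0$. By Rellich's theorem, $(\phi^s)^\perp\to0$ in $L^2(\Om)$. Hence
\begin{equation}\label{eq:rec}
 \|\phi^s\|^2\to\kappa_\delta+\int_{\R^2_+}|\nabla\phi|^2 .
\end{equation}
The norm $\|u^s\|$ is continuous in $s$ and tends to infinity as $s\downarrow0$.

Suppose that the proposition fails along a sequence $R_n\to\infty$, with corresponding diffusivities $\eps_n$. Choose $s_n\to0$ with $\|u^{s_n}\|=R_n$. Then $u_n=u^{s_n}$ lies in $\mathcal A(R_n,\delta)$, so its solution is global. Apply Lemma~\ref{lem:profile} with $x_n=x_0$ and $\hat\phi_n=\phi$. It gives $V_n\to V_{z+\gamma}$ for a constant $\gamma$. By \eqref{eq:Jz} and \eqref{eq:rec}, $\J(z+\gamma)=-\vartheta+3\eta$. Thus $\gamma\ge2\eta$.

The function $w_n$ is a supersolution for $e^{-\omega_n}V_n$ on $\Om_n\times(0,1/s_n)$. Lemma~\ref{lem:super}(ii) gives continuous functions $W_n$ with
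\[
 0\le W_n\le-\log(1-e^{-\eta}),\qquad W_n\ge e^{-\eta-\omega_n}\T_n(V_ne^{W_n}).
\]
Let $W=\liminf W_n$ on $\R^2_+\times(0,\infty)$, extended evenly. Since $\omega_n\to0$, Fatou's lemma and \eqref{eq:kconv} give
\[
 W\ge e^{\gamma-\eta}\T(V_ze^W)\ge\T(V_ze^W).
\]
By \eqref{eq:iff}, $T(z)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\vartheta$ are Lemma~\ref{lem:theta}. Fix $\eta>0$ and take $M$ from Proposition~\ref{prop:upper}. For large $R$, every $\eps\ge e^{4\eta}\Lambda_\delta e^{R^2/(8\pi)}$ also exceeds $C_M\delta^{-1}e^{R^2/(16\pi)}$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:entry}, all solutions starting in $\mathcal A(R,\delta)$ then decay. With Proposition~\ref{prop:lower}, we obtain
\[
 e^{-3\eta}\Lambda_\delta\le e^{-R^2/(8\pi)}\eu(R,\delta)\le e^{4\eta}\Lambda_\delta
\]
for all large $R$. Since $\eta$ is arbitrary, \eqref{eq:main} follows.
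\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $\mathcal A(R,\xi_a)\subset\mathcal A(R,\delta)$. So Theorem~\ref{thm:main} gives $\eu(R,\delta)\ge\eu(R,\xi_a)\ge ce^{R^2/(8\pi)}$ for large $R$, uniformly in $\delta$. Combine this with Proposition~\ref{prop:order}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Two questions are raised in \cite[Section~6]{Seo}. The first concerns the Dirichlet problem. Let $\eu^{\mathrm D}(R)$ be its uniform stabilization threshold on the ball $\{u_0\in H_0^1(\Om):\|u_0\|\le R\}$. The question is whether $\log\eu^{\mathrm D}(R)=R^2/(16\pi)+O(\log R)$. This holds with a bounded error.

\begin{proposition}\label{prop:Dir}
For large $R$, $\ ce^{R^2/(16\pi)}\le\eu^{\mathrm D}(R)\le Ce^{R^2/(16\pi)}$.
\end{proposition}

\begin{proof}
Define $P_s$, $\K_s$, and $g_{x,s}$ using the Dirichlet heat kernel. The first two identities in \eqref{eq:Gram} hold on $H_0^1$. The maximum principle gives $0\le p_s(x,y)\le\Gamma_s(x-y)$, and $p_s(x_0,x_0)\ge\Gamma_s(0)-C$ at a fixed $x_0\in\Om$. Hence
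\[
 4\pi\K_s(x,y)\le-\log(s+|x-y|^2)+C,\qquad4\pi\K_s(x_0,x_0)=-\log s+O(1).
\]
The local theory (F1), Lemma~\ref{lem:super}(i), and Section~\ref{ssec:red} are unchanged.

In the proof of Proposition~\ref{prop:two}, use $(u_0,h)\le\|u_0\|^2/(8\pi)+2\pi\|h\|^2$. This yields $\int_0^1\|e^U\|_\infty\le Ce^{R^2/(16\pi)}$. For $\eps\ge Ce^{R^2/(16\pi)}$ with $C$ large, we get $w\le1$ and $\|\tilde u(1)\|_\infty\le K:=CR$. There are $C_3\ge1$ and $\lambda>0$ with $\|P_s\|_{\infty\to\infty}\le C_3e^{-2\lambda s}$. As long as $\|\tilde u\|_\infty\le2C_3K$, we have $|f(\tilde u)|\le e^{CR}|\tilde u|$. Gronwall's lemma then gives $\|\tilde u(s)\|_\infty\le C_3Ke^{-\lambda(s-1)}$ for large $R$. So this bound holds for all $s\ge1$, and smoothing gives decay in $H^1$.

For the lower bound, take $u_0=8\pi g_{x_0,\sigma}\ge0$, with $\sigma$ chosen so that $\|u_0\|=R$. Then $\sigma\asymp e^{-R^2/(16\pi)}$ and $U(x_0,\sigma)=R^2/(8\pi)$. Let $\eps=\frac14\sigma e^{R^2/(8\pi)}\asymp e^{R^2/(16\pi)}$. For large $R$, we have $e^{-\omega}\ge1/2$ and $1/2\le P_r1(x_0)\le1$ for $r\le\sigma$.

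If the solution were global, $j(r)=(P_{\sigma-r}w(r))(x_0)$ would be bounded on $(0,\sigma)$. Since $U+w\ge0$, \eqref{eq:red} and Jensen's inequality give
\[
 j(r)\ge\frac{e^{U(x_0,\sigma)}}{4\eps}\int_0^re^{j}=\frac1\sigma\int_0^re^{j}.
\]
This forces $j(r)\ge-\log(1-r/\sigma)$, a contradiction.
\end{proof}

The second question concerns the Neumann problem with reaction $u_+^p-au$, where $N\ge3$, $p=(N+2)/(N-2)$, and $a>0$. It is conjectured in \cite{Seo} that the threshold is of order $R^{4/(N-2)}$, provided that bubbles are the worst data. In fact the threshold is larger for any class containing the mean-zero data of norm $R$.

To see this, let $\varphi$ be a Neumann eigenfunction for $\lambda_2$ with $\|\varphi\|_{H^1}=1$, and take $u_0=R\varphi$. Then $u\ge Re^{-(a+\eps\lambda_2)t}\varphi$ and $\ave u'+a\ave u=\ave{u_+^p}$. For $\eps\ge1$, a global solution would therefore have $\ave{u(1/\eps)}\ge cR^p/\eps$. By Jensen's inequality, a mean above $a^{1/(p-1)}$ forces blow-up. So the threshold is at least $cR^{(N+2)/(N-2)}$ for large $R$.

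For \eqref{eq:P}, the value of $\vartheta$ remains open, as does the description of minimizers in \eqref{eq:theta}. Also, \cite[Lemma~4.3]{Seo} shows that, on the ball of radius $R$, blow-up is equivalent to the mean crossing $\xi_a$ once $\eps>Ce^{R^2/(8\pi)}$. We do not know the optimal diffusivity for this equivalence, because our construction does not control the mean up to the blow-up time.

\end{document}
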